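\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kg}{\mathcal G}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}

\title[Seshadri constants of cyclic covers]{Local positivity on cyclic covers: Seshadri constants over an arbitrary base}
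\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(S,H)$ be any normal polarised surface and $q\ge2$. We prove that a very general simple cyclic cover of degree $q$ with sufficiently positive branch curve has Seshadri constant $\min\{q\,\eps(S,H;r),\sqrt{qH^2/r}\}$ at $r$ very general points. No Nagata type hypothesis on $S$ is needed.

In every dimension we give a numerical criterion for maximality, with optimal constant. It yields the value $\sqrt[n]{q}$ on cyclic covers of $\IP^n$. For the plane we settle all branch degrees: the one-point constant is maximal unless the cover is a del Pezzo surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be an ample line bundle on a complex projective variety $X$ of dimension $n\ge2$. Its Seshadri constant at distinct smooth points $x_1,\dots,x_r$ is
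\[
\eps(X,L;x_1,\dots,x_r)=\inf_C\frac{L\cdot C}{\sum_i\mult_{x_i}C},
\]
where $C$ runs through the integral curves containing at least one of the points. We write $\eps(X,L;r)$ for the value at very general points. It is at most $\sqrt[n]{L^n/r}$, and it is called \emph{maximal} if it reaches this bound.

The first irrational Seshadri constants are due to Laface and Ugaglia \cite{LU}, followed by \cite{MMSZ}. OpenAI proved Nagata's conjecture \cite{OAI1}, and maximality for all large $r$ \cite{OAI2}; see \cite{Tev,Bru,Ito26} for accounts and extensions. Rollenske \cite{Rol} used cyclic covers to pass from results of this kind to a single point. He calls a polarised surface $(S,H)$ \emph{DHKRS in degree $q$}, after \cite{DHKRS}, if a very general monomial valuation $\nu$ of weights $(1,q)$ satisfies $\nu(D)\le k\sqrt{qH^2}$ for all $k\ge1$ and $D\in|kH|$.

\begin{thm}[{\cite[Thm.~A]{Rol}}]\label{thm:Rol}
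Suppose that the normal polarised surface $(S,H)$ is DHKRS in degree $q\ge2$. Let $N$ be a Cartier divisor such that $|qN|$ has reduced general member, and such that a general curvilinear scheme of length $q$ lies in the smooth locus of some member. If $\pi\colon X\to S$ is the cyclic cover of degree $q$ with very general branch curve in $|qN|$, then $\eps(X,\pi^*H;1)=\sqrt{qH^2}$.
\end{thm}

The hypothesis on $(S,H)$ is itself a sharp statement of Nagata type, and for the plane it is false when $q\in\{2,3,5,6,7,8\}$. Cao \cite{Cao} extended the method to other finite maps, again starting from minimal valuations on the base, and obtained maximality for very general surfaces of every degree at least four in $\IP^3$.

We show that the hypothesis can be dropped once the branch divisor is positive enough.

\begin{defin}
Fix a normal polarised variety $(S,H)$ and $q\ge2$. A statement holds \emph{for all large $N$} if there is a $d\ge1$ such that it holds for every Cartier divisor $N$ for which $H^0(S,N-dH)\neq0$ and the general member of $|qN|$ is reduced.
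\end{defin}

\begin{mainthm}\label{thm:A}
Let $(S,H)$ be a normal polarised surface and $q\ge2$. For all large $N$, the cyclic cover $\pi\colon X\to S$ of degree $q$ with very general branch curve in $|qN|$ satisfies
\[
\eps(X,\pi^*H;r)=\min\Big\{q\,\eps(S,H;r),\ \sqrt{qH^2/r}\Big\}\qquad\text{for all }r\ge1.
\]
\end{mainthm}

Thus preimages of curves on $S$ are the only obstruction to maximality. For smooth $S$ and $r=1$ the obstruction occurs exactly when $S$ has a fibration whose fibre $F$ satisfies $q(H\cdot F)^2<H^2$ (Corollary~\ref{cor:fibration}). In particular it never occurs in Picard number one.

The main part of the argument works in every dimension.

\begin{mainthm}\label{thm:B}
Let $(S,H)$ be a normal polarised variety of dimension $n\ge2$, and let $q\ge2$ and $r\ge1$ be integers with
\begin{equation}\label{eq:threshold}
q>\left(\frac{H^n}{r\,\eps(S,H;r)^n}\right)^{n-1}.
\end{equation}
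For all large $N$, the cyclic cover $\pi\colon X\to S$ of degree $q$ with very general branch divisor in $|qN|$ satisfies $\eps(X,\pi^*H;r)=\sqrt[n]{qH^n/r}$.
\end{mainthm}

The bound \eqref{eq:threshold} cannot be lowered (Remark~\ref{rem:sharp}). For $\IP^n$ and $r=1$ it holds for all $q\ge2$, so a very general double cover of $\IP^n$ of large branch degree has Seshadri constant $\sqrt[n]2$. Taking for $q$ a large prime, we also see that every normal projective variety of dimension at least two has a cyclic cover with an irrational Seshadri constant.

Cyclic covers of the plane were studied in \cite{KR}, and the degrees $3,5,6,7,8$ were left open in \cite[Sect.~6]{Rol}. Here we can determine the precise range of branch degrees.

\begin{mainthm}\label{thm:C}
Let $q\ge2$ and $d\ge1$. Let $\pi\colon X\to\IP^2$ be the cyclic cover of degree $q$ branched along a very general curve of degree $qd$. Then $\eps(X,\pi^*\ko(1);1)=\sqrt q$ if and only if $(q-1)d\ge3$, that is, if and only if $X$ is not a del Pezzo surface.
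\end{mainthm}

The proof of Theorem~\ref{thm:Rol} moves the point to the ramification curve. We stay at unramified points and specialise the cover to $s^q=f^q+h$. The divisor $\{s=f\}$ is then a copy of $\{h=0\}\in|qN|$, with the same singularities, but it lies in $|\pi^*N|$. So its multiplicity, measured against its class, has grown by the factor $q$. Perturbing $h$ and rescaling the coordinates leads to an interpolation problem for polynomials in which $S$ no longer appears. We solve this problem in Section~\ref{sec:model} and return to covers in Section~\ref{sec:covers}.

Several ideas come from earlier work. Comparing jet separation with that of initial terms follows Ito \cite{Ito13}. Lemma~\ref{lem:compress} adapts the successive compressions of \cite{OAI2}, see also \cite{Ito26}, from a node $xy$ to a more general monomial. As there, the irrational value is reached by varying a real weight, an idea that \cite{OAI2} traces to \cite{CFKLRS}. The second degeneration in the proof of Proposition~\ref{prop:step} is modelled on the local computation in \cite[Sect.~3]{Rol}.

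\section{Seshadri constants and jets}

For a finite-dimensional space $V$ of functions, or of sections of a line bundle, and distinct smooth points $x_1,\dots,x_r$, let $\sep(V;x_1,\dots,x_r)$ be the largest integer $\ell\ge0$ such that
\[
V\longrightarrow\bigoplus_i\ko_{x_i}/\gm_{x_i}^\ell
\]
is surjective. This number is independent of coordinates and trivialisations. We write $E$ for the sum of the exceptional divisors on the blow-up of the points, and omit pull-backs to the blow-up from the notation. For $a>0$ the class $L-aE$ is ample if and only if $a$ is less than the Seshadri constant. We recall the standard relation between the two notions, compare \cite[Sect.~5.1]{Laz}.

\begin{lem}\label{lem:jets}
Let $L$ be ample on a projective scheme $X$, and let $\mathbf x=(x_1,\dots,x_r)$ be distinct smooth points.
\begin{enumerate}
\item For every $k\ge1$ we have $k\,\eps(X,L;\mathbf x)\ge\sep(H^0(kL);\mathbf x)-1$.
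\item If $0<a<\eps(X,L;\mathbf x)$ is rational, then $\sep(H^0(kL);\mathbf x)\ge ak$ for all $k\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\ell=\sep(H^0(kL);\mathbf x)\ge1$, and let $C$ be an integral curve through $x_i$. Some section vanishes to order at least $\ell-1$ at all the points and has a leading form at $x_i$ that is not zero on the tangent cone of $C$. Intersect its divisor with $C$.

(2) The divisor $kL-\lceil ak\rceil E$ is the sum of a multiple of the ample class $L-aE$ and one of finitely many fixed divisors. By Serre vanishing its first cohomology is zero for $k\gg0$, which gives the surjectivity.
\end{proof}

\begin{rem}[Passing to limits]\label{rem:limit}
Let $V_\tau$ be spaces of germs, depending on a small real parameter $\tau>0$. We say that \emph{their limit contains} the finite-dimensional space $V$ if every element of $V$ is the limit for $\tau\to0$, Taylor coefficient by Taylor coefficient, of elements of $V_\tau$. If moreover $V$ surjects onto the quotient by a fixed ideal of finite colength, then so does $V_\tau$ for small $\tau$, because a nonzero minor stays nonzero. In particular $\sep(V_\tau)\ge\sep(V)$ for small $\tau$.
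\end{rem}

\subsection*{The family of cyclic covers}
Fix a normal polarised variety $(S,H)$ of dimension $n\ge 2$ and an integer $q\ge2$. A section $0\neq\sigma\in H^0(S,qN)$ defines the cover
\[
\pi\colon X_\sigma=\{s^q=\sigma\}\longrightarrow S
\]
inside the total space of $\ko_S(N)$, where $s$ is the tautological section. We put $L=\pi^*H$. The scheme $X_\sigma$ may be reducible or non-normal, but we always have
\begin{equation}\label{eq:sections}
H^0(X_\sigma,kL)=\bigoplus_{j=0}^{q-1}s^j\,H^0(S,kH-jN).
\end{equation}
Call $\mathbf x\in X_\sigma^r$ \emph{admissible} if its entries lie over distinct smooth points of $S$ at which $\sigma$ does not vanish. We set
\[
\eps_q(N;r)=\sup\{\eps(X_\sigma,L;\mathbf x):\ \sigma\in H^0(S,qN),\ \mathbf x\text{ admissible}\}.
\]

\begin{lem}\label{lem:family}
\begin{enumerate}
\item If the general member of $|qN|$ is reduced and nonzero, then $\eps(X_\sigma,L;r)=\eps_q(N;r)$ for very general $\sigma$.
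\item If $H^0(S,N'-N)\ne0$, then $\eps_q(N';r)\ge\eps_q(N;r)$.
\item We have $\eps_q(N;r)\le\min\{q\,\eps(S,H;r),\sqrt[n]{qH^n/r}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The admissible pairs $(\sigma,\mathbf x)$ form a scheme $T$ that is smooth over the affine space $H^0(S,qN)$. Ampleness is open in families, so for rational $a>0$ the condition $\eps(X_\sigma,L;\mathbf x)>a$ is open on $T$.

(1) The general $X_\sigma$ is integral, hence $T$ is irreducible. Intersect the nonempty open sets belonging to the rational numbers $0<a<\eps_q(N;r)$.

(2) Let $0\ne\gamma\in H^0(S,N'-N)$ and suppose $\eps(X_\sigma,L;\mathbf x)>a$. Moving the points slightly, we may assume that $\gamma$ does not vanish at their images. The finite map $X_\sigma\to X_{\gamma^q\sigma}$ given by $s\mapsto\gamma s$ is an isomorphism over $\{\gamma\neq0\}$. So it matches the curves through the marked points, with their degrees and multiplicities.

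(3) The flat pull-back of a curve $C\subset S$ has degree $q\,H\cdot C$, and its multiplicity at $x_i$ is that of $C$ at $\pi(x_i)$. This gives the first bound, and the second follows from $L^n=qH^n$.
\end{proof}

\section{A polynomial model}\label{sec:model}

Let $n\ge1$ and $1\le M\le m$ be integers, and take variables $x$ and $\mathbf y=(y_1,\dots,y_{n-1})$. Let $\kg_n(m,M)$ be the affine space of polynomials
\[
g=x^m+\sum c_{i\alpha}\,x^i\mathbf y^\alpha,\qquad\text{with the sum over } i<m,\quad \frac im+\frac{|\alpha|}M\le1 .
\]
For real numbers $a,b>0$ and $k$ put
\[
W_k(g)=\Big\langle\, x^i\mathbf y^\alpha g^l:\ i<m,\ \frac{|\alpha|}a+\frac lb\le k\,\Big\rangle,
\]
where all exponents are non-negative integers and the brackets denote the linear span.

\begin{defin}
We put $s_k=\max_{g\in\kg_n(m,M)}\sep(W_k(g);0)$ and
\[
e_n(a,b,m,M)=\liminf_{k\to\infty}\frac{s_k}k .
\]
\end{defin}

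For each $k$ the maximum is attained on a dense open subset of $\kg_n(m,M)$. The construction is compatible with translations, so $s_k\ge\sep(W_k(g);p)$ for every $g$ and every $p\in\IC^n$. Multiplying $a$ and $b$ by the same constant multiplies $e_n$ by this constant. For $n=1$ and $k\ge0$, the space $W_k(g)$ consists of all polynomials of degree less than $m(\lfloor k b\rfloor+1)$. Hence
\begin{equation}\label{eq:e1}
e_1(a,b,m,M)=mb .
\end{equation}
In general a dimension count gives $e_n\le\sqrt[n]{a^{n-1}mb}$. The aim of this section is to show that this bound is attained when $m$ is large.

\begin{thm}\label{thm:model}
Fix $n\ge1$ and $\mu>a>0$. Consider a sequence of triples $(b,m,M)$ with $m\to\infty$, $M/m\to1$ and $mb\to\mu$. Then all but finitely many of its terms satisfy
\[
e_n(a,b,m,M)\ge\sqrt[n]{a^{n-1}mb}.
\]
\end{thm}

We remove one variable at a time, by means of the following explicit statement.

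\begin{prop}\label{prop:step}
Let $n\ge2$. Suppose that there are positive integers $m',M',\rho$ and positive real numbers $A,B,w$ with
\begin{gather}
m'B+\rho A=ma,\qquad B>a,\qquad A>ma/M,\qquad AB\le mab,\label{eq:c1}\\
ma/m'\le w\le\sqrt{mab},\qquad w-B\in b\IZ,\label{eq:c2}\\
(m'-1)A<m'B,\qquad M'A<m'a.\label{eq:c3}
\end{gather}
Then, with $b'=mab/(m'w)$, we have
\[
e_n(a,b,m,M)\ge\min\{w,\ e_{n-1}(a,b',m',M')\}.
\]
\end{prop}

The conditions imply $M'<m'<m$. We keep the data of the proposition fixed until its proof is complete.

\subsection{Weighted jets at a singular point}
Write $\mathbf y=(y,\mathbf z)$, where $\mathbf z$ consists of $n-2$ variables. Give $x$ the weight $1/A$, give $y$ the weight $1/B$, and give each entry of $\mathbf z$ the weight $1/a$. Let $J_k$ be the ideal spanned by the monomials of weight at least $k$. The monomial $x^{m'}y^\rho$ has weight $\nu=ma/(AB)$, and \eqref{eq:c1} gives
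\begin{equation}\label{eq:nu}
\frac1b\le\nu<\min\Big\{\frac mA,\frac MB\Big\}.
\end{equation}
Since also $1/B<1/a$, we obtain
\begin{equation}\label{eq:allowed}
\wt(x^iy^j\mathbf z^\gamma)\le\nu\quad\Longrightarrow\quad i<m\ \text{ and }\ \frac im+\frac{j+|\gamma|}M\le1 .
\end{equation}
In particular $g_0=x^m+y^M+x^{m'}y^\rho$ lies in $\kg_n(m,M)$.

\begin{lem}\label{lem:weighted}
There is a constant $c$ such that $W_{k+c}(g_0)\to\IC[x,y,\mathbf z]/J_k$ is surjective for all $k$.
\end{lem}

\begin{proof}
As $g_0$ does not involve $\mathbf z$, we can treat the coefficient of each $\mathbf z^\gamma$ separately, with $k-|\gamma|/a$ in place of $k$. So let $n=2$.

The affine curve $C=\{g_0=0\}$ is integral. Indeed, it contains no coordinate axis, and by \eqref{eq:nu} the three exponents of $g_0$ are not collinear. So its part in the torus is the preimage of the line $1+X+Y=0$ under an isogeny of tori. This preimage is smooth, and it is connected because the fundamental group of the punctured line surjects onto that of the torus.

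Let $R=\IC[x,y]/(g_0)$. In $R$ the monomial $x^{m'}y^\rho$ is a combination of monomials of larger weight. Hence $R/J_kR$ is spanned by the monomials of weight less than $k$ that are not divisible by $x^{m'}y^\rho$. For $k\ge0$ we get
\[
\dim R/J_kR\le m'(kB+1)+\rho(kA+1)=kma+m'+\rho .
\]
Complete $C$ to a projective curve $\bar C$ by adding smooth points. The function $y$ defines a finite map $\varphi\colon\bar C\to\IP^1$ of degree $m$. If $\mathcal J_k$ is the ideal sheaf of $\Spec(R/J_kR)$, then $\mathcal J_k\otimes\varphi^*\ko(j)$ is torsion-free of rank one, with Euler characteristic at least $m(j-ka)-O(1)$. Once this exceeds $\chi(\omega_{\bar C})$, the sheaf has no nonzero map to $\omega_{\bar C}$, and its first cohomology vanishes. Thus $H^0(\varphi^*\ko(j))$ surjects onto $R/J_kR$ for $j\ge ka+c_1$, with $c_1$ independent of $k$.

A splitting of $\varphi_*\ko_{\bar C}$ into line bundles gives a $\IC[y]$-basis of $R$. Comparing it with the basis $1,x,\dots,x^{m-1}$, we see that $H^0(\varphi^*\ko(j))$ lies in the span of the $x^iy^{j'}$ with $i<m$ and $j'\le j+c_2$, for a constant $c_2$. So there is a $c$ such that $W_{k+c}(g_0)$ surjects onto $R/J_kR$ for all $k\ge0$.

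We finish by induction in steps of $\nu$, the claim being empty for $k\le0$. Modulo $W_{k+c}(g_0)+J_k$, any polynomial is of the form $g_0F$. By induction $F\in W_{k-\nu+c}(g_0)+J_{k-\nu}$. Now $g_0J_{k-\nu}\subset J_k$, and $g_0W_{k-\nu+c}(g_0)\subset W_{k+c}(g_0)$ because $\nu\ge1/b$.
\end{proof}

\subsection{Two compressions}
Put $B'=A/m'$ and $\beta=B+\rho B'=ma/m'$, so that $w\ge\beta$ and $b'=b\beta/w$. In a polynomial ring $\IC[y,u]$ consider
\[
Z_k=\Big\langle\, y^ju^{j'}(y^\rho u)^l:\ \frac jB+\frac{j'}{B'}+\frac lb\le k\,\Big\rangle .
\]
For $P\in\IC[y]$ let $I_k(P)$ be the ideal spanned by the products $(y-1)^j(u-P(y))^l$ with $j/w+l/b'\ge k$.

\begin{lem}\label{lem:compress}
There is a constant $c$ with the following property. For every $K$ there is a polynomial $P$ of degree at most $m'-1$ such that $Z_{k+c}\to\IC[y,u]/I_k(P)$ is surjective for all $k\le K$.
\end{lem}

\begin{proof}
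By \eqref{eq:c2} the number $t=(w-B)/b$ is an integer. For $\tau>0$ introduce coordinates $(y,v)$ on $\{y\ne0\}$ by
\[
y^\rho u=1+\tau y^{-t}v .
\]
For $(j,j',l)$ as in its definition, $Z_k$ contains
\[
y^ju^{j'}\Big(\frac{y^\rho u-1}\tau\Big)^l=y^{j-\rho j'-tl}\,v^l\,(1+\tau y^{-t}v)^{j'},
\]
which tends to $y^{j-\rho j'-tl}v^l$. For $\kappa\ge0$, every integer in $[-\rho B'\kappa,B\kappa]$ can be written as $j-\rho j'$ with $j,j'\ge0$ and $j/B+j'/B'\le\kappa+c_0$, where $c_0=\rho/B+1/B'$. Apply this with $\kappa=k-l/b$. We find that, near the point $(y,v)=(1,1)$, the limit of $Z_{k+c_0}$ contains $y^iv^l$ for all lattice points $(i,l)$ of $kT$, where
\[
T=\operatorname{conv}\{(B-\beta,0),\ (B,0),\ (B-w,b)\}.
\]

The triangle $T$ projects onto the horizontal interval $[B-w,B]$, of length $w$. Its longest vertical chord lies over $B-\beta$ and has length $b\beta/w=b'$. Put $c_1=1/b'+1/w$ and let $0\le l<kb'$ be an integer. The vertical chords of $(k+c_1)T$ of length at least $l+1$ lie over an interval of length $w(k-l/b')+1$. This interval contains at least $w(k-l/b')$ consecutive integers $i$. Over each of them there are $l+1$ consecutive lattice points, so the limit of $Z_{k+c_0+c_1}$ contains an element
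\[
y^iv^{l_0}(v-1)^l\equiv y^i(v-1)^l\pmod{(v-1)^{l+1}} .
\]
Any $\ell$ consecutive powers of $y$ span $\IC[y]/(y-1)^\ell$. Filtering by powers of $v-1$, we conclude that the limit surjects onto the quotient by the ideal
\begin{equation}\label{eq:ideal}
\big((y-1)^j(v-1)^l:\ j/w+l/b'\ge k\big).
\end{equation}
Take $c=c_0+c_1$. For $0<k\le K$ only finitely many different spaces and ideals occur. So by Remark~\ref{rem:limit} we can fix one $\tau>0$ such that $Z_{k+c}$ surjects onto the quotient by \eqref{eq:ideal} for all $k\le K$.

Finally, $v-1$ is a unit times $u-\psi(y)$, where $\psi=y^{-\rho}(1+\tau y^{-t})$. Let $P$ be the Taylor polynomial of $\psi$ at $1$ of degree at most $m'-1$. By \eqref{eq:c2} we have $w/b'=m'w^2/(mab)\le m'$. So for the weights $1/w$ on $y-1$ and $1/b'$ on $u-\psi$, the difference $\psi-P$ has weight at least $1/b'$. Replacing $\psi$ by $P$ therefore does not change the ideal \eqref{eq:ideal}, which thus equals $I_k(P)$.
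\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $c$ be a constant that works in both lemmas.

\emph{First degeneration.} Take $P\in\IC[y]$ of degree at most $m'-1$ and $G(x,\mathbf z)\in\kg_{n-1}(m',M')$. Put $u=P+G$ and
\[
U_k(u)=\big\langle\,\zeta\cdot(y^\rho u)^l:\ \zeta\text{ a monomial in }x,y,\mathbf z,\quad \wt\zeta+l/b<k\,\big\rangle .
\]
We claim that
\begin{equation}\label{eq:first}
s_{k+c}\ge\sep(U_k(u);p)\qquad\text{for all }p\in\IC^n .
\end{equation}
By \eqref{eq:c3}, all terms of $u$ other than $x^{m'}$ have weight less than $m'/A$. Let $\delta_\tau$ be the map $(x,y,\mathbf z)\mapsto(\tau^{1/A}x,\tau^{1/B}y,\tau^{1/a}\mathbf z)$, and set
\[
g_\tau=x^m+y^M+\tau^\nu\,(y^\rho u)\circ\delta_\tau^{-1}.
\]
This polynomial lies in $\kg_n(m,M)$ by \eqref{eq:allowed}. As $\tau\to0$ we have
\[
g_\tau\to g_0\qquad\text{and}\qquad\tau^{-\nu}g_\tau\circ\delta_\tau\to y^\rho u,
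\]
the latter by \eqref{eq:nu}. Let $\zeta$ be a monomial of weight less than $k'=k-l/b$. The surjection of Lemma~\ref{lem:weighted} remains surjective for $g_\tau$, and has a right inverse that is continuous at $\tau=0$. So there are $F_\tau\in W_{k'+c}(g_\tau)$ with bounded coefficients and $F_\tau\equiv\zeta$ modulo $J_{k'}$. Then $F_\tau g_\tau^l\in W_{k+c}(g_\tau)$, and
\[
\tau^{-\wt\zeta-l\nu}\,(F_\tau g_\tau^l)\circ\delta_\tau\longrightarrow\zeta\cdot(y^\rho u)^l .
\]
By Remark~\ref{rem:limit} we get $\sep(W_{k+c}(g_\tau);\delta_\tau(p))\ge\sep(U_k(u);p)$ for small $\tau$. This proves \eqref{eq:first}.

\emph{Second degeneration.} Fix $k$ and $G$, and let $P$ be given by Lemma~\ref{lem:compress} for $K=k$. Put
\[
G_\tau=\tau^{1/b'}G(\tau^{-1/(m'b')}x,\mathbf z)\in\kg_{n-1}(m',M'),\qquad u_\tau=P+G_\tau .
\]
All terms of $u_\tau$ have weight at most $1/B'$, and $x^i$ has weight less than $1/B'$ for $i<m'$. Hence
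\[
x^i\mathbf z^\gamma F(y,u_\tau)\in U_{k+c+1/B'}(u_\tau)\qquad\text{for }i<m'\text{ and }F\in Z_{k-|\gamma|/a+c}.
\]
If $|\gamma|/a+j/w+l/b'<k$, then Lemma~\ref{lem:compress} provides such an $F$ that is congruent to $(y-1)^j(u-P)^l$ modulo $I_{k-|\gamma|/a}(P)$. Now substitute
\[
(x,y,\mathbf z)\mapsto(\tau^{1/(m'b')}x,\ 1+\tau^{1/w}y,\ \mathbf z).
\]
This turns $y-1$ into $\tau^{1/w}y$ and $u_\tau-P$ into $\tau^{1/b'}G$. After division by a power of $\tau$, our element tends to $x^i\mathbf z^\gamma y^jG^l$.

Write $W'_\kappa$ and $s'_\kappa$ for the spaces and numbers that define $e_{n-1}(a,b',m',M')$. We have shown that, in the new coordinates, the limit of $U_{k+c+1/B'}(u_\tau)$ contains
\[
V_k(G)=\bigoplus_{j\ge0}y^j\,W'_{k-1-j/w}(G).
\]
Together with \eqref{eq:first}, applied to $u_\tau$ for a small fixed $\tau$, this gives
\[
s_{k+2c+1/B'}\ge\sep(V_k(G);0).
\]

\emph{Conclusion.} Let $0<e<\min\{w,e_{n-1}(a,b',m',M')\}$. There is a constant $c'\ge0$ with $s'_\kappa\ge e\kappa-c'$ for all $\kappa\ge0$. Given $k$, a general $G$ attains $s'_\kappa$ at the finitely many levels $\kappa=k-1-j/w\ge0$. Put $\ell=\lfloor e(k-1)-c'\rfloor$. For $0\le j<\ell$ the level $k-1-j/w$ is positive, and
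\[
\sep(W'_{k-1-j/w}(G);0)\ge e(k-1-j/w)-c'\ge\ell-j .
\]
Hence $\sep(V_k(G);0)\ge\ell$. Letting $k\to\infty$ gives $e_n(a,b,m,M)\ge e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We may assume $a=1$, and we use induction on $n$, starting from \eqref{eq:e1}. Let $n\ge2$. All assertions below are meant for all but finitely many terms of the sequence. Put
\[
w=\sqrt[n]{mb},\qquad\delta=\max\{m^{-1/3},(1-M/m)^{1/2}\},\qquad\rho=\lceil\delta m\rceil,\qquad m'=\lfloor(1-4\delta)m\rfloor .
\]
Then $\delta\to0$ and $m\delta^2\to\infty$. As $A$ runs through $[1+\delta,1+2\delta]$, the number
\[
B=\frac{m-\rho A}{m'}=1+3\delta+O(\delta^2)
\]
runs through an interval of length $\rho\delta/m'\ge\delta^2>b$. So we can choose $A$ such that $w-B\in b\IZ$. Let $M'=\lceil m'/A\rceil-1$.

We have $B>A>1/(1-\delta^2)\ge m/M$. Moreover $AB$ and $m/m'$ tend to $1$, whereas $mb$ and $w$ have limits greater than $1$. Finally $w\le\sqrt{mb}$, as $n\ge2$. Thus \eqref{eq:c1}--\eqref{eq:c3} hold. The new triples $(b',m',M')$ satisfy $m'\to\infty$, $M'/m'\to1$ and $m'b'=w^{n-1}\to\mu^{(n-1)/n}>1$. By induction $e_{n-1}(1,b',m',M')\ge w$, and Proposition~\ref{prop:step} gives $e_n(1,b,m,M)\ge w$.
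\end{proof}

\section{Cyclic covers of arbitrary varieties}\label{sec:covers}

\subsection{Covers on which a divisor splits}
Let $p_1,\dots,p_r$ be distinct smooth points of $S$. Take $f\in H^0(S,dH)$ vanishing at none of them, and $h\in H^0(S,qdH)$ vanishing to order at least $m\ge1$ at each of them. On the cover $X_0=\{s^q=f^q+h\}$ let $x_i$ be the point over $p_i$ with $s=f$. The tuple $\mathbf x=(x_1,\dots,x_r)$ is admissible. The next lemma holds over any algebraically closed field in which $q\ne0$.

\begin{lem}\label{lem:split}
Suppose that every integral curve $C\subset\{h=0\}$ satisfies $H\cdot C\ge a\sum_i\mult_{p_i}C$. Then $\eps(X_0,L;\mathbf x)\ge\min\{a,m/d\}$.
\end{lem}

\begin{proof}
Near $x_i$ the section $v=s-f$ of $dL$ is a unit times $h$. So a curve $C\subset X_0$ on which $v$ does not vanish identically satisfies $dL\cdot C\ge m\sum_i\mult_{x_i}C$. The other curves lie in $\{v=0\}$, which $\pi$ maps isomorphically to $\{h=0\}$, sending $x_i$ to $p_i$.
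\end{proof}

We now connect these covers with the polynomial model.

\begin{prop}\label{prop:transfer}
Suppose that $h$ has order exactly $m\ge2$ at each $p_i$, that $\eps(X_0,L;\mathbf x)\ge a>0$, and that $\sep(H^0(qdH);p_1,\dots,p_r)\ge m$. Then
\[
\eps_q(dH;r)\ge e_n(a,1/d,m,m-1).
\]
\end{prop}

\begin{proof}
Fix a rational number $0<a'<a$. By Lemma~\ref{lem:jets} there is a $k_0\ge1$ with $\sep(H^0(X_0,k'L);\mathbf x)\ge a'k'$ for all $k'\ge k_0$. Fix also $\kappa>0$ and $g\in\kg_n(m,m-1)$ with $\sep(W_\kappa(g);0)=s_\kappa$. Write $\xi=(x,\mathbf y)$ and $g=x^m+\sum_\gamma c_\gamma\xi^\gamma$. All terms of the sum have degree less than $m$.

Near each $p_i$ choose an analytic trivialisation of $H$ in which $f=1$. Choose local coordinates $\xi$ in which the leading form $\lambda_i$ of $h/q$ contains $x^m$ with coefficient one. Rescaling $\mathbf y$ brings $\lambda_i$ as close to $x^m$ as we like. So we may assume that
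\[
g_i=\lambda_i+\sum_\gamma c_\gamma\xi^\gamma\qquad\text{satisfies}\qquad\sep(W_\kappa(g_i);0)\ge s_\kappa ,
\]
where $W_\kappa(g_i)$ is defined by the same formula as before.

For $|\gamma|<m$ choose $\theta_{i\gamma}\in H^0(S,qdH)$ that agrees with $\xi^\gamma$ at $p_i$ and with $0$ at the other points, up to terms of order $m$. Put
\[
h_\tau=h+q\sum_{i,\gamma}c_\gamma\,\tau^{m-|\gamma|}\,\theta_{i\gamma},\qquad X_\tau=\{s^q=f^q+h_\tau\}.
\]
For small $\tau$ we use $\xi$ as coordinates on the sheet $s=(1+h_\tau)^{1/q}$ of $X_\tau$ near $p_i$. In this chart $\tau^{-m}h_\tau(\tau\xi)\to q\,g_i(\xi)$. Hence the section $v_\tau=s-f\in H^0(X_\tau,dL)$ satisfies
\[
\tau^{-m}v_\tau(\tau\xi)\longrightarrow g_i(\xi)\qquad\text{in the $i$-th chart.}
\]

Put $k=\lceil(a\kappa+m)/a'\rceil+k_0$, and let $\xi^\gamma g_i^l$ be one of the generators of $W_\kappa(g_i)$. Then $k'=k-ld$ satisfies $k'\ge k_0$ and $|\gamma|<a'k'$. By \eqref{eq:sections} the spaces $H^0(X_\tau,k'L)$ have bases whose expansions in the charts depend holomorphically on $\tau$. So there are sections $F_\tau\in H^0(X_\tau,k'L)$, continuous at $\tau=0$, that agree with $\xi^\gamma$ in the $i$-th chart and with $0$ in the others, up to terms of order $\lceil a'k'\rceil$. For the section $F_\tau v_\tau^l$ of $kL$, the function
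\[
\tau^{-|\gamma|-lm}\,(F_\tau v_\tau^l)(\tau\xi)
\]
tends to $\xi^\gamma g_i^l$ in the $i$-th chart and to $0$ in the others.

Thus, in the rescaled coordinates, the limit of $H^0(X_\tau,kL)$ contains $\bigoplus_iW_\kappa(g_i)$. Remark~\ref{rem:limit} and Lemma~\ref{lem:jets} give $\eps_q(dH;r)\ge(s_\kappa-1)/k$. Now let $\kappa\to\infty$, and then $a'\to a$. Note that $d$ stays fixed throughout.
\end{proof}

\subsection{Maximality}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $w=\sqrt[n]{qH^n/r}$. By Lemma~\ref{lem:family} it suffices to find one $d$ with $\eps_q(dH;r)\ge w$. Let $p_1,\dots,p_r\in S$ be very general. Condition \eqref{eq:threshold} says that $w^{n-1}<q\,\eps(S,H;r)^{n-1}$, and we also have $\eps(S,H;r)<w$. So there are rational numbers $c$ and $a$ with
\[
0<c<\eps(S,H;r)<a<w\qquad\text{and}\qquad w^n/a<q\,c^{n-1}.
\]
The number $\mu=w^n/a^{n-1}$ is rational and greater than $a$. For $d$ sufficiently large and divisible define integers
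\[
m_j=\mu d\,(a/c)^{j-1}\quad(1\le j\le n-1),\qquad d_j=m_j/c\quad(1\le j\le n-2),\qquad d_{n-1}=qd,
\]
and put $m=m_1$. By our choices $m_1<\dots<m_{n-1}<cqd$. So $d_j\le qd$ and $m_j/d_j\le c$ for all $j$. In particular we may assume that the divisors $d_jH-m_jE$ on the blow-up of $S$ are very ample.

Let $h_j\in H^0(S,d_jH)$ correspond to general members of these linear systems. Then $h_j$ has order exactly $m_j$ at each $p_i$. By Bertini's theorem the common zero set of $h_1,\dots,h_{n-1}$ is an irreducible curve $\Gamma$. Computing on the blow-up, we find
\[
\frac{H\cdot\Gamma}{\sum_i\mult_{p_i}\Gamma}=\frac{H^n\prod_jd_j}{r\prod_jm_j}=\frac{qH^n}{r\mu a^{n-2}}=a .
\]
Choose $f\in H^0(S,dH)$ and $u_j\in H^0(S,(qd-d_j)H)$ vanishing at none of the $p_i$, with $u_{n-1}=1$. The section
\[
h=u_1h_1+\dots+u_{n-1}h_{n-1}\in H^0(S,qdH)
\]
has order exactly $m$ at each $p_i$.

Let $C\ne\Gamma$ be an integral curve in $\{h=0\}$, and let $j$ be the smallest index with $h_j|_C\ne0$. Then $j\le n-2$, and on $C$ we have $u_jh_j=-\sum_{j'>j}u_{j'}h_{j'}$. So $h_j|_C$ lies in $\gm_{p_i}^{m_{j+1}}\ko_C$ for all $i$, and
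\[
H\cdot C\ge\frac{m_{j+1}}{d_j}\sum_i\mult_{p_i}C=a\sum_i\mult_{p_i}C .
\]
As $m/d=\mu>a$, Lemma~\ref{lem:split} gives $\eps(X_0,L;\mathbf x)\ge a$. As $m<cqd$, the last hypothesis of Proposition~\ref{prop:transfer} holds for large $d$, by Lemma~\ref{lem:jets}. That proposition and Theorem~\ref{thm:model} now give, for $d$ sufficiently large and divisible,
\[
\eps_q(dH;r)\ge e_n(a,1/d,\mu d,\mu d-1)\ge\sqrt[n]{a^{n-1}\mu}=w .\qedhere
\]
\end{proof}

\subsection{The formula for surfaces}
On a surface, condition \eqref{eq:threshold} reads $q\,\eps(S,H;r)>\sqrt{qH^2/r}$. In the remaining cases we would like to apply Lemma~\ref{lem:split} to an irreducible curve whose class is proportional to $H-\eps(S,H;r)E$. This class need not be semiample, so we look for the curve in positive characteristic.

\begin{prop}\label{prop:small}
Let $S$ be a surface, and suppose that $\eps=\eps(S,H;r)$ satisfies $q\eps\le\sqrt{qH^2/r}$. Then $\eps_q(dH;r)\ge q\eps$ for some $d\ge1$.
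\end{prop}

\begin{proof}
On the blow-up of very general points $p_1,\dots,p_r$, the class $D=H-\eps E$ is nef but not ample, and $D^2=H^2-r\eps^2>0$. By the Nakai--Moishezon criterion for real divisors \cite[Thm.~2.3.18]{Laz} it has degree zero on some curve. Therefore $\eps$ is rational. By Kodaira's lemma, a multiple of $D$ is linearly equivalent to $D_1+D_2$, with $D_1$ ample and $D_2$ effective.

Spread these data out over a finitely generated subring $R\subset\IC$ containing $1/q$. After enlarging $R$ we may assume the following: $S$ is flat and projective over $R$ with normal integral geometric fibres; the $p_i$ are disjoint sections in the smooth locus; $H$ and $D_1$ are relatively ample; and the components of $D_2$ are flat with integral geometric fibres. Then $D$ is nef and big on every geometric fibre. Indeed, it is non-negative on the components of $D_2$ and positive on all other curves.

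Consider a geometric fibre over a closed point of $\Spec R$. A nef and big line bundle on a projective surface over the algebraic closure of a finite field is semiample \cite[Cor.~0.3]{Keel}. So we can choose $d$ such that $qdD$ and $dH$ are globally generated line bundles on this fibre, and such that $qdH$ has no higher cohomology on any fibre. Since $D$ is big, a general member of $|qdD|$ is irreducible \cite[Thm.~6.10]{Jou}. It gives a section $h$ of $qdH$ of order $m=qd\eps$ at each $p_i$. The only integral curve $C$ in $\{h=0\}$ satisfies
\[
\frac{H\cdot C}{\sum_i\mult_{p_i}C}=\frac{H\cdot D}{E\cdot D}=\frac{H^2}{r\eps}\ge q\eps .
\]
By Lemma~\ref{lem:split}, this fibre has a cover with Seshadri constant at least $q\eps$ at admissible points over the $p_i$.

It remains to lift this cover. The sections of $qdH$ form a vector bundle over $\Spec R$ that is compatible with base change. The pairs $(\sigma,\mathbf x)$, with $\mathbf x$ admissible and lying over $(p_1,\dots,p_r)$, form an \'etale cover $T$ of an open subset of this bundle. So $T$ is smooth over $R$. For rational $0<a<q\eps$, the locus in $T$ where $L-aE$ is ample is open, and we have just seen that it is not empty. Its image in $\Spec R$ is open and thus contains the generic point. Hence this locus has a complex point over the inclusion $R\subset\IC$, which means that $\eps_q(dH;r)>a$.
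\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For every $r\ge1$, either Theorem~\ref{thm:B} or Proposition~\ref{prop:small} gives a $d_r$ such that $\eps_q(d_rH;r)$ attains the upper bound of Lemma~\ref{lem:family}(3). By parts (1) and (2) of that lemma, this proves the theorem for each fixed $r$.

To treat all $r$ at once we use the following result of \cite{OAI2}, in the form given in \cite[Thm.~1.1]{Ito26}: an ample line bundle on an integral projective surface has maximal Seshadri constant at $r$ very general points for all $r\gg0$. Apply it to one integral cover with $N=d_0H$. We obtain an $r_0$ such that $\eps_q(d_0H;r)=\sqrt{qH^2/r}$ for all $r\ge r_0$. By Lemma~\ref{lem:family}, any $d$ such that $(d-d_r)H$ has a nonzero section for $0\le r<r_0$ has the required property.
\end{proof}

\section{Some surfaces with maximal Seshadri constant}

\subsection{Fibrations are the only obstruction}

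\begin{cor}\label{cor:fibration}
In Theorem~\ref{thm:A} let $S$ be smooth. Then $\eps(X,\pi^*H;1)=\sqrt{qH^2}$ if and only if there is no morphism from $S$ onto a curve whose general fibre $F$ satisfies $q(H\cdot F)^2<H^2$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:A}, maximality fails exactly when $\eps(S,H;1)<\sqrt{H^2/q}$. A fibration as in the statement implies this inequality. Conversely, Hwang and Keum \cite{HK} prove that a smooth polarised surface with $\eps(S,H;1)<\sqrt{3H^2/4}$ has a morphism onto a curve whose general fibre has degree $\eps(S,H;1)$. This applies because $1/q<3/4$.
\end{proof}

\subsection{Cyclic covers of the plane}
Here Proposition~\ref{prop:step} is precise enough to reach the smallest branch degrees.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $K_X=((q-1)d-3)L$, so the del Pezzo cases are $(q,d)=(2,1)$, $(3,1)$ and $(2,2)$. A line on the quadric gives $\eps\le1<\sqrt2$. A tangent plane section of the cubic gives $\eps\le3/2<\sqrt3$. In the third case $h^0(2L)=7$, so some member of $|2L|$ has a triple point at the given point, and $\eps\le4/3<\sqrt2$.

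For the converse, Lemma~\ref{lem:family} reduces us to the pairs $(2,3)$, $(3,2)$ and $(q,1)$ with $q\ge4$. The pair $(2,3)$ is \cite[Thm.~C(i)]{Rol}, and the pairs $(q,1)$ with $q=4$ or $q\ge9$ are \cite[Ex.~5.1]{Rol}. Five pairs remain.

Let $H=\ko(1)$, $m=qd$ and $g\in\kg_2(m,m)$. Over the affine plane consider the cover $s^q=1+q\tau g$. On the sheet near $s=1$, the section $v=(s-1)/\tau$ of $dL$ tends to $g$. For an integer $k$, the product $x^iy^jv^l$ is a section of $(k+m)L$ whenever $i<m$ and $j+dl\le k$. So Remark~\ref{rem:limit} and Lemma~\ref{lem:jets} give
\[
\eps_q(dH;1)\ge e_2(1,1/d,m,m).
\]
We apply Proposition~\ref{prop:step} with $a=1$, $b=1/d$, $M=m$ and
\[
w=\sqrt q,\qquad\rho=M'=1,\qquad B=w-1/d,\qquad A=m-m'B .
\]
Since $m'b'=w$, it yields $e_2\ge\sqrt q$ by \eqref{eq:e1}. Its hypotheses become
\[
B>1,\qquad 1<A<m/m'\le w,\qquad AB\le q,\qquad A<m' .
\]

For $d=1$ and $5\le q\le8$ take $m'=3$. Then $2<w<3$, so $1<B<2$ and $m/m'=q/3<w<m'$. Moreover $A=w^2-3w+3$, so that
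\[
A-1=(w-1)(w-2)>0\qquad\text{and}\qquad\frac q3-A=\frac{(2w-3)(3-w)}3>0 .
\]
In particular $AB<2q/3$, and all the hypotheses hold.

For $(q,d)=(3,2)$ take $m'=4$. Then $m/m'=3/2<\sqrt3$, and both $B=\sqrt3-1/2$ and $A=8-4\sqrt3$ lie strictly between $1$ and $3/2$. Again all the hypotheses hold.
\end{proof}

For $d=1$ these covers are surfaces of degree $q$ in $\IP^3$. By semicontinuity we recover the values $\sqrt5$ and $\sqrt7$ for very general quintics and septics, which are due to Cao \cite{Cao}. Theorem~\ref{thm:C} shows that they are already attained on the subfamily of cyclic surfaces.

\section{Remarks and open questions}

\begin{rem}[The bound in Theorem~\ref{thm:B}]\label{rem:sharp}
Let $S$ be the blow-up of $\IP^n$ along a linear subspace of codimension two, and let $F\cong\IP^{n-1}$ be a fibre of the projection to $\IP^1$. For rational $t>0$ the class $H=\ko(1)+tF$ is ample, with $H^n=1+nt$ and $\eps(S,H;1)=1$. So for $r=1$ the right-hand side of \eqref{eq:threshold} equals $(1+nt)^{n-1}$. On a cover of degree $q$ the preimage of $F$ has degree $q$, whence $\eps(X,L;1)\le q^{1/(n-1)}$. This is less than $\sqrt[n]{qH^n}$ as soon as $q<(1+nt)^{n-1}$. After clearing denominators, we see that the constant in \eqref{eq:threshold} is optimal for every $n$ and $q$.
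\end{rem}

\begin{rem}[An exact formula in higher dimension]
For $n\ge3$ we do not determine the Seshadri constant when \eqref{eq:threshold} fails. Taking preimages of subvarieties gives the upper bound
\[
\eps_q(N;1)\le\inf_{V}\left(\frac{q\,H^{\dim V}\cdot V}{\mult_pV}\right)^{1/\dim V},
\]
where $V$ runs through the subvarieties of positive dimension containing a very general point $p$. Theorems~\ref{thm:A} and~\ref{thm:B} show that equality holds for all large $N$ if $n=2$ or if \eqref{eq:threshold} is satisfied. We do not know whether it always does.
\end{rem}

\begin{rem}[The size of the branch divisor]
Some positivity of $N$ is necessary in Theorem~\ref{thm:A}, as the three del Pezzo surfaces in Theorem~\ref{thm:C} show. Our proof gives no explicit bound for a general base. So on a DHKRS surface, Theorem~\ref{thm:Rol} still provides additional information for small $N$. It would be interesting to know whether a single $N$ can serve for all polarisations in an open subset of the ample cone of $S$.
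\end{rem}

\begin{thebibliography}{CFKLRS}

\bibitem[Bru]{Bru} J.~Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem[Cao]{Cao} X.-Z.~Cao, \emph{Maximal multipoint Seshadri constants on very general surfaces in projective three-space}, arXiv:2612.00688; extended version entitled \emph{Strict Nagata inequalities on very general complete intersection surfaces}.

\bibitem[CFKLRS]{CFKLRS} C.~Ciliberto, M.~Farnik, A.~K\"uronya, V.~Lozovanu, J.~Ro\'e and C.~Shramov, \emph{Newton--Okounkov bodies sprouting on the valuative tree}, Rend. Circ. Mat. Palermo (2) \textbf{66} (2017), 161--194.

\bibitem[DHKRS]{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg, \emph{Very general monomial valuations of $\IP^2$ and a Nagata type conjecture}, Comm. Anal. Geom. \textbf{25} (2017), 125--161.

\bibitem[HK]{HK} J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. \textbf{325} (2003), 287--297.

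\bibitem[Ito13]{Ito13} A.~Ito, \emph{Okounkov bodies and Seshadri constants}, Adv. Math. \textbf{241} (2013), 246--262.

\bibitem[Ito26]{Ito26} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Kee]{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem[KR]{KR} A.~K\"uronya and S.~Rollenske, \emph{Simple cyclic covers of the plane and the Seshadri constants of some general hypersurfaces in weighted projective space}, Boll. Unione Mat. Ital. \textbf{15} (2022), 269--276.

\bibitem[LU]{LU} A.~Laface and L.~Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

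\bibitem[MMSZ]{MMSZ} G.~Malara, \L.~Merta, J.~Szpond and M.~Zieli\'nski, \emph{Dihedral reflections and an infinite series of irrational Seshadri constants}, arXiv:2610.01783.

\bibitem[OAI1]{OAI1} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 2026, github.com/openai/math.

\bibitem[OAI2]{OAI2} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces}, preprint, 2026, github.com/openai/math.

\bibitem[Rol]{Rol} S.~Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem[Tev]{Tev} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}

\end{document}
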